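\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\DF{\mathbb D}
\def\PB{\mathbb P^\beta}\def\PP{\mathscr P}\def\EE{\mathscr E}\def\KK{\mathscr K}
\def\VV{\mathscr V}\def\NN{\mathscr N}\def\CC{\mathscr C}\def\TT{\mathscr T}
\def\d{\mathrm d}\def\e{\mathrm e}\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}\def\la{\langle}\def\ra{\rangle}\def\vv{\varepsilon}

\title{\bf The Wasserstein diffusion on the multidimensional torus:
non-closability, square field and ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
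\maketitle

\begin{abstract}
The entropic measure $\PB$ is the canonical candidate for the equilibrium of a
stochastic gradient flow of the entropy on the Wasserstein space. In dimension one
its gradient form is closable and gives the Wasserstein diffusion of von Renesse and
Sturm. In higher dimensions Sturm defined the diffusion by relaxing the form. We
determine this relaxation on the torus, for all $d\ge2$ and $\beta>0$. First we show
that the Brenier potential of $\PB$-a.e.~$\mu$ has a polyhedral structure at
arbitrarily small scales. Next we prove that the square-field operator is
$\|\Pi_\mu Du\|^2$, where $\Pi_\mu$ projects onto an explicit subspace of the tangent
space, of infinite dimension and infinite codimension. Hence the gradient form is not
closable. Finally we prove that the diffusion is nevertheless ergodic.
\end{abstract}

\section{Introduction}

\subsection{The entropic measure}

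Since \cite{JKO,Otto} the heat equation and the porous media equation have been
understood as gradient flows on the Wasserstein space. To add a noise which respects
this geometry, one chooses a probability measure $\Lambda$ on that space and looks for
the diffusion associated with
\begin{equation}\label{eq:E0}
 \EE^0_\Lambda(u,v)=\int\la Du(\mu),Dv(\mu)\ra_\mu\,\Lambda(\d\mu),
\end{equation}
where $D$ is the intrinsic gradient. This requires $\EE^0_\Lambda$ to be closable.
Ren, R\"ockner, Wang and Wittmann \cite{RRWW}, building on \cite{RW}, obtain
stochastic gradient flows in this way, from Gibbs perturbations of the image of an
auxiliary Gaussian measure. Dello Schiavo \cite{D22,D24} treats reference measures
which are carried by purely atomic measures.

For the entropy there is a candidate which involves no auxiliary choice. It is the
entropic measure, formally given by
\[
 \PB(\d\mu)=Z^{-1}\e^{-\beta\operatorname{Ent}(\mu)}\,\mathrm{vol}(\d\mu).
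\]
Von Renesse and Sturm \cite{RS} constructed it over the circle and the interval. They
proved closability, and thereby obtained the Wasserstein diffusion, a stochastic
perturbation of the heat flow. On the interval this process satisfies a logarithmic
Sobolev inequality \cite{DS}.

Sturm defined $\PB$ in every dimension in \cite{St11}. In \cite{St24} he proved that
its large deviations as $\beta\to\infty$ are governed by the entropy. He then defined
the multidimensional Wasserstein diffusion through the relaxation
\begin{equation}\label{eq:relax}
 \EE(u,u):=\inf\Big\{\liminf_{k\to\infty}\EE^0_{\PB}(u_k,u_k):\
 u_k\text{ cylinder functions},\ u_k\to u\text{ in }L^2(\PB)\Big\}
\end{equation}
(we omit his factor $\frac12$). He showed that $\EE$ is a regular, strongly local
Dirichlet form, that its square-field operator is at most $\|Du\|_\mu^2$, and that
$\EE\neq0$ on spheres and tori.

Three basic questions remain. Is $\EE^0_{\PB}$ closable? If not, what is the
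square-field operator of $\EE$? Is the process ergodic? This article answers them on
the torus in every dimension $d\ge2$. To our knowledge none of them had been answered
on any space of dimension at least two.

We recall the definitions. Fix $d\ge2$ and $\beta>0$. Let $\T=\R^d/\Z^d$, let $m$ be
Lebesgue measure, $|A|:=m(A)$, and let $\PP$ be the set of probability measures on
$\T$. Functions and measures on $\T$ are identified with their periodic lifts. A
cylinder function and its intrinsic gradient are
\[
 u(\mu)=F\big(\mu(f_1),\dots,\mu(f_r)\big),\qquad
 Du(\mu)=\sum_i\partial_iF\,\nabla f_i\ \in\ T_\mu:=L^2(\T\to\R^d,\mu),
\]
with $F,f_i\in C^1$. The inner product of $T_\mu$ is $\la\cdot,\cdot\ra_\mu$.

Let $\KK$ be the set of convex $\psi:\R^d\to\R$ for which $\psi-\frac12|\cdot|^2$ is
periodic. It is invariant under the Legendre transform $\psi\mapsto\psi^*$. For
$\psi\in\KK$ let
\[
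 \nu_\psi(A):=|\partial\psi(A)|,\qquad \mu_\psi:=\nu_{\psi^*}=(\nabla\psi)_*m .
\]
Thus $\nu_\psi$ is the Monge--Amp\`ere measure of $\psi$, and $\psi$ is the Brenier
potential of $\mu_\psi$. Both $\psi\mapsto\nu_\psi$ and $\psi\mapsto\mu_\psi$ are
homeomorphisms from $\KK/\R$ onto $\PP$, see \cite[Sect.~2]{St24}. We pass freely
between $\psi$, $\nu=\nu_\psi$ and $\mu=\mu_\psi$. Let $\DF_\sigma$ denote the
Dirichlet--Ferguson measure with intensity $\sigma$. By definition, $\PB$ is the law
of $\mu$ when $\nu$ has law $\DF_{\beta m}$.

\subsection{From polyhedral potentials to directions of motion}

Call $\bar\psi\in\KK$ \emph{polyhedral} if it is piecewise affine with locally
finitely many pieces. Its \emph{cells} $S$ are the maximal sets on which it is affine,
and $b_S$ is its gradient on $S$. The union of the boundaries of the cells is the
\emph{skeleton}.

\begin{defn}
A polyhedral $\bar\psi$ is a \emph{frame} of $\psi$, or of $\mu=\mu_\psi$, if
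$\psi=\bar\psi$ on the skeleton and the Lipschitz constants $L_S$ of
$(\psi-\bar\psi)|_S$ satisfy
\begin{equation}\label{eq:frame}
 L_S+L_{S'}<|b_S-b_{S'}|\qquad\text{for all cells }S\ne S'.
\end{equation}
\end{defn}

In that case the closed balls $B_S:=\bar B(b_S,L_S)$ are disjoint and
$\mu|_{B_S}=(\nabla\psi)_*(m|_S)$. We call this measure a \emph{cluster}. It has mass
$|S|$ and, by the divergence theorem, barycentre $b_S$.

Mass cannot pass between separated clusters at finite Wasserstein speed. This suggests
looking at those deformations of a frame which preserve the volumes of its cells. Let
$V(\bar\psi)\subset T_\mu$ be the finite-dimensional space of the vector fields
\begin{equation}\label{eq:V}
 v(y)=\nabla h|_S-(\nabla w|_S)^{\mathrm T}y,\qquad y\in B_S,
\end{equation}
where $w:\R^d\to\R^d$ and $h:\R^d\to\R$ are continuous, affine on each cell, and
\[
 \operatorname{div}w=0,\qquad w(x+k)=w(x),\qquad h(x+k)=h(x)+k\cdot w(x),
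 \qquad k\in\Z^d.
\]
Here $w$ moves the vertices and $h$ changes the heights above them. Let $V_\mu$ be
the closed linear span of the spaces $V(\bar\psi)$ over all frames of $\mu$, and let
$\Pi_\mu$ be the orthogonal projection of $T_\mu$ onto $V_\mu$.

\subsection{Outline and main results}

The following statements hold for all $d\ge2$ and $\beta>0$.
\begin{itemize}
\item $\PB$-a.e.~$\mu$ has frames with arbitrarily small clusters, and its support has
box dimension zero (Theorem \ref{thm:frames}).
\item The form $\EE$ in \eqref{eq:relax} is the closure of
\[
 u\longmapsto\int_\PP\|\Pi_\mu Du(\mu)\|_\mu^2\,\PB(\d\mu)
\]
on cylinder functions, and the integrand is its square-field operator
(Theorem \ref{thm:square}).
\item Almost surely $V_\mu$ has infinite dimension and infinite codimension. Moreover
(Corollary \ref{cor:nonclos}):
\begin{itemize}
\item The form \eqref{eq:E0} is not closable for $\Lambda=\PB$, nor for any
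probability measure $\Lambda\ll\PB$.
\item Whatever the drift, no semimartingale solution of a Dean--Kawasaki equation is
stationary with law $\PB$.
\end{itemize}
\item The Wasserstein diffusion is ergodic: $\EE(u,u)=0$ only for constant $u$
(Theorem \ref{thm:erg}).
\end{itemize}
The proofs use the affine structure of the torus. We make no claim about curved
manifolds, and we obtain no rate of convergence to equilibrium.

Fornasier, Savar\'e and Sodini \cite{FSS} showed, for any reference measure, that the
relaxation arises from an abstract projection along the so-called residual gradients.
Our task is to compute this projection. The space $V_\mu$ plays the role of the
decomposability bundle of \cite{AM}. We also use closability along finite-dimensional
fibres as in \cite{AR}, the locality argument of \cite{BH}, and the chamber structure
of regular subdivisions from \cite{GKZ}. Polyhedral singularities for
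Monge--Amp\`ere equations with finitely many point masses appear in \cite{MR}.

Section \ref{sec:2} constructs the frames and expresses $\PB$ in coordinates adapted
to a frame. Section \ref{sec:3} identifies the square-field operator, and Section
\ref{sec:4} proves ergodicity.

\section{Polyhedral structure of the entropic measure}\label{sec:2}

Positive constants $c,K,K_1,\dots$ depend only on $d$ and $\beta$. The values of $c$
and $K$ may change from line to line.

\subsection{Preliminaries}

Comparing $\psi(x)$ with $\psi(x\pm e_i)$ shows that
\begin{equation}\label{eq:half}
 \partial\psi(x)\subset x+[-\tfrac12,\tfrac12]^d,\qquad\psi\in\KK .
\end{equation}
In particular, cells are polytopes of diameter at most $\sqrt d$. If $f$ is convex on
a convex body $S$, then
\begin{equation}\label{eq:slope}
 |\xi|\dist(x,\partial S)\le\max_Sf-f(x),\qquad x\in S^\circ,\ \xi\in\partial f(x).
\end{equation}

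Let $z=(z_1,\dots,z_n)$ be distinct points of $(0,1)^d$ and let $\chi\in\R^n$. A point
$p\in z_i+\Z^d$ is a \emph{site} of \emph{index} $i(p)=i$. We set
\[
 \ell_p(y):=p\cdot y-\tfrac12|p|^2-\chi_{i(p)},\qquad
 \psi_{z,\chi}:=\big(\max_p\ell_p\big)^*.
\]
This is the largest convex function lying below the heights
$\frac12|p|^2+\chi_{i(p)}$. It is polyhedral, and every polyhedral function has this
form, with its vertices as sites. We take $\chi$ modulo constants.

Let $\Omega_z$ be the set of $\chi$ for which all sites are vertices. A site $p$ is a
vertex if and only if $\ell_p$ exceeds all other $\ell_q$ at some point. So $\Omega_z$
is open and convex, and it contains $0$. On $\Omega_z$ the volumes
$\omega_i(z,\chi):=|\partial\psi_{z,\chi}(z_i)|$ have sum one and satisfy
\[
 \frac{\partial\omega_i}{\partial\chi_j}=\sum_{i(q)=j}
 \frac{\mathcal H^{d-1}\big(\partial\psi_{z,\chi}(z_i)\cap\partial\psi_{z,\chi}(q)\big)}
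 {|z_i-q|},\qquad j\ne i,
\]
which is the usual formula for Laguerre cells, see \cite{GLSY}. Thus
$-\partial_\chi\omega$ is the Laplacian of a connected weighted graph. Consequently
the Jacobian $J(z,\chi)$ of $\chi\mapsto\omega$ is locally bounded away from zero on
$\{(z,\chi):\chi\in\Omega_z\}$.

A \emph{circuit} is a minimal affinely dependent set $C$ of sites. We only consider
circuits of diameter at most $4\sqrt d$. The dependency $\sum_{p\in C}a_p(1,p)=0$ is
unique up to a factor. We normalize it by Cramer's rule, using the row of ones, so
that the $a_p$ are bounded, translation invariant minors. Put
\[
 \bar a_i:=\sum_{i(p)=i}a_p,\qquad
 \Delta_C:=\tfrac12\sum_{p\in C}a_p|p|^2+\bar a\cdot\chi .
\]
Then $\Delta_C=0$ means that the heights above $C$ are the values of an affine
function. A circuit is \emph{pure} if all its sites have the same index. We call $z$
\emph{generic} if its coordinates are algebraically independent over $\mathbb Q$.

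\begin{lem}\label{lem:generic}
Let $z$ be generic.

(i) If $\bar a=0$ and $\Delta_C=0$, then $C$ is pure.

(ii) If $\bar a\ne0$, then $C$ affinely spans $\R^d$. Two such circuits with the same
hyperplane $\{\chi:\Delta_C=0\}$ involve the same indices.
\end{lem}

\begin{proof}
Polynomial relations with rational coefficients which hold at $z$ persist when $z$ is
moved. Suppose that $C$ is not pure, that $i$ occurs in $C$, and that $\bar a_i=0$.
Moving $z_i$ by a vector $e$ preserves the dependency $a$ and changes $\Delta_C$ by
$e\cdot\sum_{i(p)=i}a_pp$. By minimality of $C$ this sum is not zero. This proves (i).

It also shows that, if $\bar a\ne0$, such an index $i$ occurs in every circuit with
the same hyperplane. For indices with $\bar a_i\ne0$ the latter is obvious. Finally,
let $\bar a_i\neq0$ and differentiate the dependency with respect to $z_i$ in an
arbitrary direction $e$. This gives $\bar a_ie=-\sum\dot a_pp$ with $\sum\dot a_p=0$,
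so $C$ spans $\R^d$.
\end{proof}

We call $(z,\chi)$, or $\psi_{z,\chi}$, \emph{stable} if $\chi\in\Omega_z$ and every
circuit among the vertices of a cell is pure.

\begin{rem}\label{rem:stable}
The dependencies of a finite set are spanned by those of its circuits. For a pure
circuit, neither $a$ nor $\Delta_C$ depends on $(z,\chi)$. Hence, when a stable pair
is perturbed, the new positions and heights of the vertices of a cell are affine
functions of the old positions. All other heights stay strictly above the resulting
affine function. The deformed cells are therefore cells again. They cover $\R^d$,
because the deformation is the identity plus a continuous periodic map.

So the stable pairs are covered by countably many open sets $O$ of stable pairs with
the following property. On $O$ the cells are $S=A_S(z)\hat S$, with fixed polytopes
$\hat S$ and invertible affine maps $A_S(z)$, and both $A_S$ and $b_S$ are analytic in
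$(z,\chi)$. For fixed $z$, the gradient $b_S$ is affine in $\chi$.
\end{rem}

The next lemma describes all potentials with a given frame.

\begin{lem}\label{lem:glue}
Let $\bar\psi$ be polyhedral. Let $g$ be periodic, convex on each cell and zero on the
skeleton, with Lipschitz constants $L_S$ satisfying \eqref{eq:frame}. Then
$\psi:=\bar\psi+g$ lies in $\KK$. On the skeleton, $\nu_\psi$ is concentrated on the
vertices $p$, and
\begin{equation}\label{eq:mass}
 \nu_\psi(\{p\})=|\partial\bar\psi(p)|-\sum_{S\ni p}|Q_{S,p}|>0,
\end{equation}
where $Q_{S,p}:=\big\{\xi:\max_{x\in S}(\xi\cdot x-g(x))>\xi\cdot p
=\max_{x\in S}\xi\cdot x\big\}$.
\end{lem}

\begin{proof}
It suffices to check convexity on lines which meet the skeleton only transversally,
in interior points of facets. Let such a line, with direction $e$, pass from $S$ to
$S'$ through a facet with unit normal $\mathsf n$, where $e\cdot\mathsf n>0$. We have
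$b_{S'}-b_S=|b_{S'}-b_S|\mathsf n$ and $|g|\le L_S\dist(\cdot,\partial S)$ on $S$. So
the slope of $\psi$ jumps by at least
$(|b_{S'}-b_S|-L_S-L_{S'})\,e\cdot\mathsf n>0$.

Since $\psi\le\bar\psi$, with equality on the skeleton, we have
$\partial\psi\subset\partial\bar\psi$ there. Hence only the vertices carry mass. If
$y\in\partial\bar\psi(p)\setminus\partial\psi(p)$, then $p$ is not a local maximum of
the concave function $x\mapsto x\cdot y-\psi(x)$. So $y\in b_S+Q_{S,p}$ for some
$S\ni p$.

Conversely, let $y\in b_S+Q_{S,p}$. Then this concave function attains its maximum in
$S^\circ$ and not at $p$, so $y\in B_S\setminus\partial\psi(p)$. Its maximum outside
$S^\circ$ is attained on $\partial S$, hence at $p$. All vertices lie outside
$S^\circ$, so $y\in\partial\bar\psi(p)$. As the balls $B_S$ are disjoint, the equality
in \eqref{eq:mass} follows.

Finally, $\bar\psi+(1+\vv)g$ is convex for small $\vv>0$. Therefore $\partial\psi(p)$
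contains a translate of $\frac\vv{1+\vv}\partial\bar\psi(p)$, and has positive volume.
\end{proof}

\subsection{Small Laguerre cells}

We use the stick-breaking representation $\nu=\sum_i\lambda_i\delta_{z_i}$ of
$\DF_{\beta m}$, see \cite{Se}. The $z_i$ are independent and uniform. With
$r_j:=\sum_{i>j}\lambda_i$, the variables $\log(r_{j-1}/r_j)$ are exponential with
rate $\beta$, independent of each other and of the $z_i$.

Let $\psi$ be the corresponding potential, $\varphi:=\psi^*$ and
$\chi_i:=\psi(z_i)-\frac12|z_i|^2$. Let $Z_n$ be the set of sites of index at most
$n$, and put
\[
 \varphi_n:=\max_{p\in Z_n}\ell_p,\qquad\psi_n:=\varphi_n^*,\qquad
 U_p:=\partial\psi(p)=\{\varphi=\ell_p\}.
\]
Then $\varphi_n\uparrow\varphi$, since the sites are dense. As
$|U_p|=\lambda_{i(p)}>0$, every $p\in Z_n$ is a vertex of $\psi_n$. Let $\VV_n$ be the
set of gradients of $\psi_n$ on its cells. Equivalently, $\VV_n$ consists of the
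points at which $\partial\varphi_n$ has interior. We use the scales
\[
 \rho_n:=\e^{-n/(\beta d)},\qquad E_n:=\exp(n^{2/3}).
\]

\begin{lem}\label{lem:typical}
Fix a finite family of non-zero polynomials. Almost surely, for all large $n$:
\begin{itemize}
\item[(a)] $E_n^{-1}\rho_j^d\le\lambda_j\le r_{j-1}\le E_n\rho_j^d$ for $j\le4n$.
\item[(b)] $|\mathsf q(z_{i_1},\dots,z_{i_l})|\ge E_n^{-1}$ for every $\mathsf q$ in
the family and all distinct $i_1,\dots,i_l\le4n$.
\item[(c)] Let $T$ be a $d$-simplex of diameter at most $4\sqrt d$ with vertices in
$Z_{4n}$ and $T^\circ\cap Z_n=\varnothing$. Let $T^+$ be the set of points whose
barycentric coordinates lie in $[-1,1]$. Then fewer than $n^{1/4}$ indices occur in
$T^+\cap Z_{4n}$.
\end{itemize}
\end{lem}

\begin{proof}
We use the Borel--Cantelli lemma. By Bernstein's inequality for $\log r_j$, and since
$\lambda_j/r_{j-1}$ is Beta$(1,\beta)$, (a) fails with probability at most
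$Kn\exp(-cn^{1/3})$. For (b) we use that $\{|\mathsf q|\le\vv\}$ has measure at most a
constant times a positive power of $\vv$ in the unit cube.

In (c) there are at most $Kn^{d+1}$ simplices modulo $\Z^d$. Condition on the vertices
of one of them. If $|T|\ge n^{-7/8}$, then $T^\circ$ misses $Z_n$ with probability at
most $\exp(-cn^{1/8})$. Otherwise the number of further indices in $T^+$ is binomial
with mean at most $Kn^{1/8}$. It exceeds $n^{1/4}/2$ with probability at most
$\exp(-cn^{1/4})$.
\end{proof}

We apply (b) to finitely many polynomial expressions in a bounded number of sites of
$Z_{4n}$, at mutual distance at most $4\sqrt d$. After a lattice translation each of
them is one of finitely many polynomials in the $z_i$. So \emph{its value is either
zero or at least $E_n^{-1}$ in modulus}. In particular, non-zero distances between such
sites, non-zero volumes of simplices, and non-zero distances from a site to a
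hyperplane spanned by sites are at least $cE_n^{-1}$. We also assume from now on that
$(z_i)$ is generic, which holds almost surely.

For a site $p$ of index $j\ge2$ let $W_p:=\{\ell_p\ge\varphi_{j-1}\}$, so that
$U_p\subset W_p$.

\begin{lem}\label{lem:small}
If (a) and (b) hold and $2\le j=i(p)\le4n$, then
\begin{equation}\label{eq:Wp}
 W_p\subset\bar B(b,\rho_jE_n^K)\qquad\text{for some }b\in\VV_{j-1}.
\end{equation}
Almost surely, for large $k$, the sets $\{\varphi>\varphi_k\}$ and $\supp\mu$ lie
within distance $\delta_k:=\rho_kE_k^{K_1}$ of $\VV_k$.
\end{lem}

\begin{proof}
By \eqref{eq:half}, the periodic function $\varphi-\varphi_{j-1}\ge0$ is
$\sqrt d$-Lipschitz. It vanishes outside a subset of $\T$ of measure $r_{j-1}<1$, so
it is at most $Kr_{j-1}^{1/d}$. Let $S$ be a cell of $\psi_{j-1}$ containing $p$, and
$b:=b_S$. Genericity and (b) give $\dist(p,\partial S)\ge cE_n^{-1}$. Since
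$S=\partial\varphi_{j-1}(b)$ and $\ell_p\le\varphi$,
\begin{align*}
 (\ell_p-\varphi_{j-1})(y)&\le(\ell_p-\varphi_{j-1})(b)-\max_{x\in S}(x-p)\cdot(y-b)\\
 &\le Kr_{j-1}^{1/d}-cE_n^{-1}|y-b|.
\end{align*}
This proves \eqref{eq:Wp}.

Outside the closed set $\bigcup_{i(p)=j}W_p$ we have $\varphi_j=\varphi_{j-1}$, so
this set contains $\VV_j\setminus\VV_{j-1}$. By induction, all $W_p$ with $i(p)>k$ lie
within $\sum_{j>k}\rho_jE_j^K\le\delta_k$ of $\VV_k$. At larger distance from $\VV_k$
we have $\varphi=\varphi_k$, and so $\mu=\nu_\varphi$ vanishes there.
\end{proof}

We need a matching lower bound for the distances between the points of $\VV_n$.

\begin{lem}\label{lem:sep}
Almost surely, for large $n$, every circuit $C\subset Z_n$ either satisfies
$|\Delta_C|\ge\rho_nE_n^{-K_2}$, or is pure with $\Delta_C=0$. Consequently:

(i) every frame of $\psi$ is stable;

(ii) with $\gamma_n:=\rho_nE_n^{-K_3}$, for large $n$ and every cell $S$ of $\psi_n$,
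\begin{equation}\label{eq:cone}
 \varphi_n(y)=\varphi_n(b_S)+\max_{x\in S}x\cdot(y-b_S),\qquad|y-b_S|<2\gamma_n .
\end{equation}
\end{lem}

\begin{proof}
(1) For circuits with $\bar a=0$ we use (b) and Lemma \ref{lem:generic} (i). Now fix
$(z_i)$ satisfying (b), and a circuit with $\bar a\ne0$. Let $j\le n$ be the largest
index with $\bar a_j\ne0$. Then $|\bar a_j|\ge E_n^{-1}$, and $j\ge2$ because
$\sum\bar a_i=0$. Condition on $(\lambda_i)_{i>j}$. The conditional density of
$\lambda=(\lambda_1,\dots,\lambda_j)$ on the simplex $\{\sum_{i\le j}\lambda_i=1-r_j\}$
is proportional to $\prod_{i<j}r_i^{-1}$. Put
\[
 \vv:=\rho_nE_n^{-K_2},\qquad t_0:=\rho_j^dE_n^{-2},\qquad
 A:=\{\lambda:\text{(a) holds and }|\Delta_C|\le\vv\}.
\]
We claim that, for large $K_2$ and $n$,
\begin{equation}\label{eq:claim}
 \lambda\in A,\quad\lambda':=\lambda+t\bar a\in A\quad\Longrightarrow\quad|t|\le t_0/E_n .
\end{equation}
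By (a), a shift by $t\bar a$ with $0\le t\le t_0$ maps $A$ into the simplex and
changes the density by a factor of at most $2$. By \eqref{eq:claim}, $E_n/2$ of these
shifted sets are disjoint. So $A$ has conditional probability at most $4/E_n$. There
are at most $Kn^{d+2}$ circuits modulo $\Z^d$, and the first assertion follows from
the Borel--Cantelli lemma.

(2) We prove \eqref{eq:claim}. Objects belonging to $\lambda'$ carry a prime. By
symmetry we may assume $\sigma:=\lambda_j-\lambda_j'>0$. Note that $|t|\le E_n\sigma$.
If $\sigma\le4r_{2n}$, the claim follows from (a). So let $\sigma>4r_{2n}$. For
a.e.~$y$ the point $q=\nabla\varphi'(y)$ is a site, and
\[
 I(y):=\varphi(y)-\ell_q(y)=(\varphi-\varphi')(y)+(\psi-\psi')(q)\ge0 .
\]
Define $I'\ge0$ by exchanging $\lambda$ and $\lambda'$. Then
\begin{equation}\label{eq:Iup}
 \int_\T(I+I')\,\d m=\int_\T(\psi-\psi')\,\d(\nu'-\nu)
 =t(\Delta_C-\Delta_C')\le2E_n\sigma\vv .
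\end{equation}

Let $p=z_j$. The set $U_p\setminus U_p'$ has volume at least $\sigma$. Remove from it
the points with $q\notin Z_{2n}$, which have volume at most $\sigma/4$. Remove also
the points within distance $s:=\sigma\rho_j^{1-d}E_n^{-K}$ of $\partial U_p$. By
\eqref{eq:Wp} and the convexity of $U_p$, these have volume at most $\sigma/4$ if $K$
is large. At each remaining point $y$ we have $q\ne p$ and $\ell_p\ge\ell_q$ on
$B(y,s)$. Hence $I(y)\ge s|p-q|\ge cs/E_n$, and $\int_\T I\,\d m\ge c\sigma s/E_n$.
Comparison with \eqref{eq:Iup} gives
$\sigma\le\vv\rho_j^{d-1}E_n^K\le\rho_j^dE_n^{K-K_2}$. This implies \eqref{eq:claim}.

(3) By Lemma \ref{lem:glue} the vertices of a frame are atoms of $\nu$, so they lie in
$Z_n$ for all large $n$. A circuit among the vertices of a cell has $\Delta_C=0$, and
is therefore pure. This proves (i).

For (ii), let $q\in Z_n$ satisfy $\ell_q(y)=\varphi_n(y)$. By \eqref{eq:half},
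$|q-b_S|\le\sqrt d$ and $0\le\varphi_n(b_S)-\ell_q(b_S)\le K\gamma_n$. If $q$ is not a
vertex of $S$, it forms a circuit $C$ with some vertices of $S$, and
$\Delta_C=a_q(\varphi_n(b_S)-\ell_q(b_S))$. For $K_3>K_2$ and large $n$ this must
vanish. In either case $\ell_q(b_S)=\varphi_n(b_S)$, so $q\in S$ and \eqref{eq:cone}
follows.
\end{proof}

\subsection{Existence of frames}

New Laguerre cells appear at every scale, so we cannot expect a single scale at which
all clusters are well separated. We choose the scale locally instead.

\begin{thm}\label{thm:frames}
Almost surely, for all large $n$, the potential $\psi$ has a stable frame $\bar\psi_n$
whose vertex set lies between $Z_n$ and $Z_{4n}$, and such that
\begin{equation}\label{eq:gap}
 L_S\le\vv_n|b_S-b_{S'}|\quad\text{for all cells }S\ne S',\qquad
 \vv_n:=\exp(-cn^{3/4}).
\end{equation}
The radii and the masses of its clusters tend to zero uniformly. The support of $\mu$
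has box dimension zero.
\end{thm}

\begin{proof}
The proof has three steps. Throughout, $n$ is large.

(1) Let $y\in\R^d$ and $B:=B(y,\rho_{2n})$. We show that fewer than $n^{1/4}$ indices
occur among the sites $p\in Z_{4n}\setminus Z_{3n}$ with $W_p\cap B\ne\varnothing$.

Consider the convex function $f(x):=\psi(x)+\varphi(y)-x\cdot y\ge0$. For such a site
$p$, \eqref{eq:Wp} gives $U_p\subset B(y,2\rho_{2n})$. Hence $|p-y|\le\sqrt d$ and
$f(p)=\varphi(y)-\ell_p(y)\le K\rho_{2n}$.

Suppose that the claim fails. Let $T$ be a simplex of maximal volume spanned by such
sites. By genericity $|T|>0$, and by maximality all these sites lie in $T^+$. So, by
(c), $T^\circ$ contains some $q\in Z_n$, and $\dist(q,\partial T)\ge c/E_n$ by (b).
Since $0\le f\le K\rho_{2n}$ on $T$, \eqref{eq:slope} yields
$U_q\subset\bar B(y,KE_n\rho_{2n})$. This contradicts $|U_q|\ge\rho_n^d/E_n$.

(2) Let $N:=\lfloor n^{3/4}/2\rfloor$. For $3n\le k\le4n$ the numbers $\delta_{k+N}$
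are decreasing in $k$, and
\[
 \delta_{k+N}\le\tfrac12\vv_n\gamma_k,\qquad3\gamma_k<\rho_{2n}.
\]
For such $k$, call a cell $S$ of $\psi_k$ \emph{isolated} if $\varphi=\varphi_k$ on the
annulus $\{\delta_{k+N}<|\cdot-b_S|<\gamma_k\}$. An isolated cell satisfies
\begin{equation}\label{eq:iso}
 \psi=\psi_k\text{ on }\partial S,\qquad
 \partial\psi(S^\circ)\subset\bar B(b_S,\delta_{k+N}),\qquad
 \partial\varphi\big(B(b_S,\gamma_k)\big)\subset S .
\end{equation}
Indeed, $\varphi$ is given by \eqref{eq:cone} on the annulus. A point $x\in\partial S$
with outer normal $e$ is a subgradient of both $\varphi$ and $\varphi_k$ at the points
$b_S+te$, $t>0$, of the annulus. This gives the first property. For $x\in S^\circ$ the
concave function $y\mapsto x\cdot y-\varphi(y)$ decreases strictly along all rays from
$b_S$ as they cross the annulus. This gives the second. For the third, let
$x\in\partial\varphi(y)$ with $y\in B(b_S,\gamma_k)$, and let $e$ be a unit vector. The
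ray from $y$ in direction $e$ meets the annulus, where $\partial\varphi\subset S$. By
monotonicity $x\cdot e\le\max_{x'\in S}x'\cdot e$. Hence $x\in S$.

We claim that the isolated cells cover $\R^d$. Let $y\in\supp\mu$. By Step (1) there
is $k\in[3n,4n-N]$ such that no $W_p$ with $k<i(p)\le k+N$ meets $B$. Thus
$\varphi_k=\varphi_{k+N}$ on $B$, and $\VV_k\cap B=\VV_{k+N}\cap B$. By Lemma
\ref{lem:small}, $y$ lies within $\delta_{k+N}$ of a point $b_S$ of this set. By
\eqref{eq:cone}, the set has no other point in $B(b_S,2\gamma_k)\subset B$. Lemma
\ref{lem:small} now shows that $S$ is isolated, and so $\partial\varphi(y)\subset S$.
Since $\nabla\psi(x)\in\supp\mu$ for a.e.~$x$, and the isolated cells form a locally
finite family of closed sets, the claim follows.

(3) Let $S,S'$ be isolated cells of $\psi_k,\psi_{k'}$, with $k\le k'$. If
$|b_S-b_{S'}|<\gamma_k/2$, then $S'\subset S$ by \eqref{eq:iso}. Otherwise their
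interiors are disjoint, again by \eqref{eq:iso}. So the maximal isolated cells form a
periodic tiling. For two of them we have
$\delta_{k'+N}\le\delta_{k+N}\le\vv_n|b_S-b_{S'}|$.

For each tile $S$ let $\ell^S$ be the affine function which agrees with $\psi$ on
$\partial S$. By convexity, $\ell^S\ge\psi$ on $S$ and $\ell^S\le\psi$ outside $S$.
Hence $\bar\psi_n:=\max_S\ell^S$ is polyhedral and its cells are the tiles. By
\eqref{eq:iso} it is a frame satisfying \eqref{eq:gap}. It is stable by Lemma
\ref{lem:sep}, and its vertices lie in $Z_{4n}$. No point of $Z_n$ is interior to a
tile, so these points are vertices by Lemma \ref{lem:glue}.

Taking for $S'$ a unit translate of $S$ gives $L_S\le\vv_n$. The inradii of the tiles
tend to zero because the sites are dense, and so do their volumes. Finally, by Lemma
\ref{lem:small}, $Kk^{d+1}$ balls of radius $\delta_k$ cover $\supp\mu\subset\T$.
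\end{proof}

\begin{rem}
A vector field which is constant on each cluster of a frame agrees $\mu$-a.e.~with the
gradient of a smooth function. By Theorem \ref{thm:frames} such fields are dense in
$T_\mu$. So, almost surely, $T_\mu$ is also the tangent space in the sense of Otto.
\end{rem}

\subsection{Coordinates adapted to a frame}

We use two standard facts from \cite{Fe}. First, for a finite partition $(A_i)$, the
masses $\nu(A_i)$ under $\DF_\sigma$ are Dirichlet distributed with parameters
$\sigma(A_i)$. The normalized restrictions of $\nu$ have laws $\DF_{\sigma|_{A_i}}$,
and are independent of each other and of the masses. Second, put
$\DF_z:=\DF_{\beta m+\sum_i\delta_{z_i}}$. On the set where $z_1,\dots,z_n$ are
distinct,
\begin{equation}\label{eq:post}
 \DF_{\beta m}(\d\nu)\,\nu^{\otimes n}(\d z)
 =\frac{\beta^n\Gamma(\beta)}{\Gamma(\beta+n)}\,\DF_z(\d\nu)\,\d z .
\end{equation}
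In particular, $\PB$-integrable functions are integrable for $\DF_z(\d\nu)\d z$.
Moreover, a property of $(\nu,z)$ holds a.e.~for this measure if and only if, for
$\DF_{\beta m}$-a.e.~$\nu$, it holds for all tuples $z$ of distinct atoms of $\nu$.

Let $\eta$ be a probability measure on the interior of a cell $S$. There is a unique
convex $g_\eta\in C(S)$ with zero boundary values and Monge--Amp\`ere measure $\eta$.
It lies above every such function with a larger Monge--Amp\`ere measure, see
\cite[Chap.~2]{Fi}.

For $\DF_{\beta m|_S}$-a.e.~$\eta=\sum\lambda_j\delta_{x_j}$ the function $g_\eta$ is
Lipschitz. To see this, let $g_j$ be the cone function on $S$ with zero boundary
values and measure $\lambda_j\delta_{x_j}$. It has depth at most $K\lambda_j^{1/d}$,
and so Lipschitz constant at most $K\lambda_j^{1/d}/\dist(x_j,\partial S)$. These
constants are almost surely summable. Since $\sum_jg_j\le g_\eta\le0$, the claim
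follows from \eqref{eq:slope}.

Now fix $z$ and a periodic tiling $\TT$. Let $\CC$ be the open set of $\chi$ for which
$\psi_{z,\chi}$ is stable with cells $\TT$. In parameter lists and products, $S$ runs
over the cells modulo $\Z^d$. For $\chi\in\CC$, numbers $\theta_S\ge0$ and probability
measures $\eta_S$ on $S^\circ$ we set
\begin{equation}\label{eq:param}
 \psi=\psi_{z,\chi}+g,\qquad g\text{ periodic},\qquad g|_S=\theta_Sg_{\eta_S}.
\end{equation}
We call $(\chi,\theta,\eta)$ \emph{admissible} if \eqref{eq:frame} holds.

\begin{prp}\label{prp:coord}
The restriction of $\DF_z$ to the event that $\psi$ has a stable frame with cells
$\TT$ is the image under \eqref{eq:param} of
\begin{equation}\label{eq:density}
 \kappa\,\mathbf 1_{\rm admissible}\,J(z,\chi)\,\d\chi\,
 \prod_S\theta_S^{\,d\beta|S|-1}\d\theta_S\,\DF_{\beta m|_S}(\d\eta_S).
\end{equation}
Here $\kappa>0$ depends only on $d,\beta,n$ and the volumes $|S|$.
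\end{prp}

\begin{proof}
Under $\DF_z$ we have $\nu=\sum_{i\le n}\lambda_i\delta_{z_i}+\sum_S\theta_S^d\eta_S$.
The vector $(\lambda_i,\theta_S^d)$ is Dirichlet distributed with parameters $1$ and
$\beta|S|$. The $\eta_S$ are independent of it and of each other, with laws
$\DF_{\beta m|_S}$.

Fix $\theta$ and $\eta$. By Lemma \ref{lem:glue} and the uniqueness of $g_\eta$, the
event occurs exactly when $\lambda=\omega(z,\chi)-\omega^0$ for an admissible $\chi$.
The vector $\omega^0$, which is the sum in \eqref{eq:mass}, does not depend on $\chi$.
The map $\chi\mapsto\lambda$ is injective on the open set of admissible $\chi$,
because $\nu$ determines $\psi$ up to a constant. Its Jacobian is $J(z,\chi)$, and a
change of variables gives \eqref{eq:density}.
\end{proof}

\section{The square-field operator}\label{sec:3}

Let $\mathscr H:=L^2\big(\T\times\PP\to\R^d,\mu(\d y)\PB(\d\mu)\big)$. Let $\mathscr G$
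be the closure in $L^2(\PB)\times\mathscr H$ of the graph of $D$ on cylinder
functions. Following \cite{FSS}, the space of \emph{residual gradients} is
$\NN:=\{G:(0,G)\in\mathscr G\}$. Since $\mathscr G$ is weakly closed,
\begin{equation}\label{eq:min}
 \EE(u,u)=\min\{\|G\|_{\mathscr H}^2:(u,G)\in\mathscr G\}.
\end{equation}
The minimizer is the projection of any such $G$ onto $\NN^\perp$. For cylinder
functions $f$ and $\Phi$, the sequence $k^{-1}f\arctan(k\Phi)$ shows that
\begin{equation}\label{eq:local}
 f\,\mathbf 1_{\{\Phi=0\}}D\Phi\in\NN .
\end{equation}

We first relate \eqref{eq:V} to the coordinates above. Let $\psi_{z,\chi}$ be a stable
frame and $(\dot z,\dot\chi)$ a tangent vector at $(z,\chi)$. By Remark
\ref{rem:stable}, the values
\[
 w(p):=\dot z_{i(p)},\qquad h(p):=p\cdot\dot z_{i(p)}+\dot\chi_{i(p)}
\]
at the vertices extend affinely to each cell. Every pair $(w,h)$ in \eqref{eq:V}
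arises in this way. Put $X_S:=\nabla w|_S$. The derivative of $|S|$ is
$|S|\operatorname{tr}X_S$. For vertices $p,q$ of $S$, the number $b_S\cdot(p-q)$ is
the difference of the two heights. Differentiating this identity gives
$\dot b_S=\nabla h|_S-X_S^{\mathrm T}b_S$. Thus $V(\psi_{z,\chi})$ consists of the
fields
\begin{equation}\label{eq:V2}
 v(y)=\dot b_S-X_S^{\mathrm T}(y-b_S),\qquad y\in B_S,
\end{equation}
for those $(\dot z,\dot\chi)$ which preserve all volumes to first order.

Given a frame and $v\in T_\mu$, let $\bar v_S$ be the average of $v$ over the cluster
in $B_S$. Let $\bar v$ be the field equal to $\bar v_S$ on $B_S$. In \eqref{eq:V2} we
have $\bar v_S=\dot b_S$.

\begin{lem}\label{lem:avg}
Almost surely, for large $n$,
\[
 \|v-\bar v\|_\mu\le KE_n^2\vv_n\|\bar v\|_\mu,\qquad v\in V(\bar\psi_n).
\]
\end{lem}

\begin{proof}
Let $F$ be a common facet of cells $S$ and $S'$, with unit normal $\mathsf n_F$, and
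let $e$ be a unit vector parallel to $F$. The continuity of $w$ and $h$ gives
$(\bar v_S-\bar v_{S'})\cdot e=-(b_S-b_{S'})\cdot X_Se$. By \eqref{eq:gap},
\begin{equation}\label{eq:nXe}
 L_S|\mathsf n_F\cdot X_Se|\le2\vv_n\sup|\bar v| .
\end{equation}

We claim that a trace-free matrix $X$ with $\mathsf n_F\cdot Xe=0$, for all facets $F$
of $S$ and all such $e$, is zero. Such a matrix preserves the direction space of every
facet, hence of every edge of $S$. Since $|S|<1/d!$, at least two indices occur among
the vertices of $S$. Let $S_1$ be the convex hull of the vertices with one given
index, and $S_2$ the convex hull of the others. By stability, $S$ is the join of $S_1$
and $S_2$. So $[p,q]$ is an edge, and $p-q$ an eigenvector of $X$, for all vertices
$p\in S_1$ and $q\in S_2$.

Three edges which form a triangle have the same eigenvalue. Hence the eigenvalue of
$p-q$ does not change when $p$ or $q$ moves along an edge of $S_1$ or $S_2$. The vectors
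$p-q$ span $\R^d$, so $X$ is a multiple of the identity. This proves the claim.

The conditions on $X$ can be written as $\operatorname{tr}X=0$ and
\[
 \det\big(p_1-p_0,\dots,p_{d-1}-p_0,X(p_l-p_0)\big)=0,\qquad 1\le l\le d-1,
\]
for all vertices $p_0,\dots,p_{d-1}$ of a common facet. This linear system is
injective, so it has a non-zero minor of order $d^2$. By (b) the minor has modulus at
least $E_n^{-1}$. Cramer's rule and \eqref{eq:nXe} give
$L_S|X_S|\le KE_n\vv_n\sup|\bar v|$. Finally $\sup|\bar v|\le KE_n\|\bar v\|_\mu$,
because all cells have volume at least $c/E_n$.
\end{proof}

\begin{thm}\label{thm:square}
For every cylinder function $u$,
\[
 \EE(u,u)=\int_\PP\|\Pi_\mu Du(\mu)\|_\mu^2\,\PB(\d\mu).
\]
Cylinder functions are a core for $\EE$, and on them its square-field operator is
$\Gamma(u,v)(\mu)=\la\Pi_\mu Du(\mu),\Pi_\mu Dv(\mu)\ra_\mu$.
\end{thm}

\begin{proof}
We show that, for $\PB$-a.e.~$\mu$,
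\[
 G(\mu)\perp V_\mu\quad\text{if }G\in\NN,\qquad\qquad
 v(\mu)\in V_\mu\quad\text{if }v\in\NN^\perp.
\]
Then the projection onto $\NN^\perp$ acts on each fibre as $\Pi_\mu$. The theorem
follows from \eqref{eq:min} and the product rule for $D$.

(1) Let $G\in\NN$. Choose cylinder functions $u_k$ such that
\[
 \Xi(\mu):=\sum_k\big(u_k(\mu)^2+\|Du_k(\mu)-G(\mu)\|_\mu^2\big)
\]
is $\PB$-integrable. Let $O$ be as in Remark \ref{rem:stable}. Outside a null set, the
analytic map $(z,\chi)\mapsto(|S|)_S$ has locally constant rank. So countably many
charts $(s,t)$ cover almost all of $O$, in which the volumes depend only on $s$ and the
vectors $\partial_{t_l}$ span the volume-preserving directions.

We write $\eta_S=(A_S)_*\hat\eta_S$ and use $(s,t,\theta,\hat\eta)$ as coordinates. The
law of $\hat\eta_S$ depends on $z$ only through $|S|$. Therefore the product of $\d z$
and \eqref{eq:density} disintegrates, given $(s,\theta,\hat\eta)$, into measures on the
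open sets of admissible $t$, whose Lebesgue densities are locally bounded away from
zero. By \eqref{eq:post}, for a.e.~$(s,\theta,\hat\eta)$ the function $\Xi$ is locally
integrable in $t$ on this open set.

Along such a fibre, $\mu$ is the sum of the images of the fixed measures
$(|S|/|\hat S|)\,m|_{\hat S}$ under the maps
\[
 Y_S=b_S+\theta_S\big(|S|/|\hat S|\big)^{1/d}(\nabla A_S)^{-\mathrm T}\nabla g_{\hat\eta_S}.
\]
These are smooth in $t$, and $\partial_{t_l}Y_S=\dot b_S-X_S^{\mathrm T}(Y_S-b_S)$.
Hence $\partial_{t_l}u_k=\la Du_k,v_l\ra_\mu$, where $v_l$ is the field \eqref{eq:V2}
belonging to $\partial_{t_l}$. In $L^2_{\rm loc}(\d t)$ we have $u_k\to0$ and
$\partial_{t_l}u_k\to\la G,v_l\ra_\mu$. So $\la G,v_l\ra_\mu=0$ almost everywhere.

By \eqref{eq:post} and Lemma \ref{lem:sep} (i), almost surely $G(\mu)$ is orthogonal to
$V(\bar\psi)$ for every frame $\bar\psi$ of $\mu$.

(2) Let $v\in\NN^\perp$. Cylinder functions are dense in $C(\PP)$, so
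\eqref{eq:local} gives
\begin{equation}\label{eq:orth}
 \la v,D\Phi\ra_\mu=0\qquad\text{a.e.~on }\{\Phi=0\}
\end{equation}
for each cylinder function $\Phi$.

Fix a countable family $\mathscr Z\subset C_c^\infty(\R^d)$ such that, for any compact
set and any closed set disjoint from it, some member equals $1$ near the first and $0$
near the second. Given a frame of $\mu$, pick $\zeta_S\in\mathscr Z$ equal to $1$ near
$B_S$ and $0$ near all other balls. Integrating against periodic lifts, define
\[
 M(\mu'):=\Big(\int\zeta_S\,\d\mu',\ \int y\,\zeta_S(y)\,\mu'(\d y)\Big)_S,
 \qquad\mu'\in\PP.
\]
Its components are cylinder functions, and
\begin{equation}\label{eq:M}
 M(\mu)=\big(|S|,|S|b_S\big)_S=:\Theta(z,\chi),\qquad
 \la v,DM(\mu)\ra_\mu=\big(0,|S|\bar v_S\big)_S .
\end{equation}

The map $\Theta$ is analytic on $O$. By the rank theorem, almost all of $O$ is covered
by countably many open sets, on each of which there is a smooth vector-valued function
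$H$ with
\[
 H\circ\Theta=0,\qquad\ker\nabla H(\Theta)=\operatorname{range}\nabla\Theta .
\]
By Proposition \ref{prp:coord} and \eqref{eq:post}, almost surely the parameters of
every frame lie in one of these sets. We apply \eqref{eq:orth} to the components of the
countably many functions $H\circ M$. By \eqref{eq:M}, almost surely and for every
frame, $(0,|S|\bar v_S)_S$ lies in the range of $\nabla\Theta$. That is, some
volume-preserving direction has $\dot b_S=\bar v_S$ for all $S$.

So for large $n$ there is $v_n\in V(\bar\psi_n)$ with the same cluster averages as
$v(\mu)$. Since the radii of the clusters tend to zero, $\bar v_n\to v(\mu)$ in
$T_\mu$. As $E_n^2\vv_n\to0$, Lemma \ref{lem:avg} gives $v_n\to v(\mu)$. Hence
$v(\mu)\in V_\mu$.
\end{proof}

\begin{cor}\label{cor:nonclos}
(i) For $\PB$-a.e.~$\mu$, both $V_\mu$ and its orthogonal complement in $T_\mu$ are
infinite-dimensional.

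(ii) For every probability measure $\Lambda\ll\PB$, the form $\EE^0_\Lambda$ on
cylinder functions is not closable in $L^2(\Lambda)$.

(iii) Let $(\mu_t)_{t\ge0}$ be a continuous $\PP$-valued process such that, for all
$f\in C^\infty(\T)$, $\mu_t(f)$ is a semimartingale with quadratic variation
$2\int_0^t\mu_s(|\nabla f|^2)\,\d s$. Then for a.e.~$t$ the law of $\mu_t$ is singular
with respect to $\PB$.
\end{cor}

\begin{proof}
(i) The fields with $w=0$ show that $\dim V(\bar\psi_n)\ge n-1$.

Let $S,S''$ be cells of $\bar\psi_n$ with a common facet $F$. For large $n'$, the
clusters of $\bar\psi_{n'}$ are smaller than the gaps between the balls of
$\bar\psi_n$. So each cell of $\bar\psi_{n'}$ lies in a cell of $\bar\psi_n$, and one
of them, $S'\subsetneq S$, has a facet in $F$. The vectors $b_S,b_{S'},b_{S''}$ have the
same component along $F$, namely the gradient of $\psi|_F$. Hence \emph{the barycentres
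of these three clusters are collinear}.

Consider the $2\times2$ minors of $(b_S-b_{S''},\,b_{S'}-b_{S''})$. We express the
barycentres through cut-offs from $\mathscr Z$ as in \eqref{eq:M} and clear the
denominators. This gives smooth cylinder functions $\Phi$, from a fixed countable
family, with $\Phi(\mu)=0$.

As $S'\ne S$, there is $v\in T_\mu$ with $\bar v_S=\bar v_{S''}=0$ and any prescribed
$\bar v_{S'}$. Since $b_S\ne b_{S''}$ and $d\ge2$, one of the minors therefore has
$D\Phi(\mu)\ne0$. By \eqref{eq:local} and Step (1) above, almost surely
$D\Phi(\mu)\perp V_\mu$. This field vanishes outside a set of $\mu$-measure
$|S|+|S''|$, which tends to zero as $n\to\infty$. So $V_\mu^\perp$ contains unit
vectors converging weakly to zero, and is infinite-dimensional.

(ii) We have just seen that countably many sets
$\Sigma_\Phi:=\{\Phi=0,\ D\Phi\neq0\}$ cover $\PB$-almost all of $\PP$. Choose one with
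$\Lambda(\Sigma_\Phi)>0$. Then $u_k:=k^{-1}\arctan(k\Phi)$ tends to zero uniformly,
while $Du_k$ converges in $L^2$ to $\mathbf 1_{\{\Phi=0\}}D\Phi\ne0$.

(iii) By It\^o's formula, $\Phi(\mu_t)$ is a continuous semimartingale with quadratic
variation $2\int_0^t\|D\Phi(\mu_s)\|_{\mu_s}^2\d s$. By the occupation times formula,
this does not charge $\{s:\Phi(\mu_s)=0\}$. So the process almost surely spends no time
in $\bigcup_\Phi\Sigma_\Phi$, and Fubini's theorem gives the claim.
\end{proof}

\begin{rem}
The quadratic variation in (iii) is that of the Dean--Kawasaki noise
$\operatorname{div}(\sqrt{2\mu}\,\xi)$, where $\xi$ is space-time white noise. With the
Laplacian as drift, the equation has only atomic solutions \cite{KLR}. In dimension
one, the process of \cite{RS} solves it with a singular drift and is stationary with
law $\PB$. By (iii), no drift achieves this for $d\ge2$, even without reversibility.
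\end{rem}

\section{Ergodicity}\label{sec:4}

The deformations in Section \ref{sec:3} preserve the masses of the clusters, so one
might expect conserved quantities. However, in \eqref{eq:density} the size $\theta_S$
of a cluster has the weight of a Bessel process of dimension $d\beta|S|$. A cluster of
small mass can therefore collapse to a point, where its inner structure is lost. We use
this to connect all frames.

\begin{thm}\label{thm:erg}
If $\EE(u,u)=0$, then $u$ is $\PB$-a.e.~constant. Consequently the semigroup $(P_t)$ of
the Wasserstein diffusion satisfies $P_tf\to\int f\,\d\PB$ in $L^2(\PB)$ as
$t\to\infty$, for every $f\in L^2(\PB)$.
\end{thm}

\begin{proof}
The second statement follows from the first by the spectral theorem. By \eqref{eq:min}
there are cylinder functions $u_k$ such that
\[
 \Xi(\mu):=\sum_k\big(|u_k-u|^2(\mu)+\|Du_k(\mu)\|_\mu^2\big)
\]
is $\PB$-integrable. Let $\psi_t\in\KK$ depend affinely on $t\in[0,t_0]$, and put
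$\mu_t:=\mu_{\psi_t}$. Then $|\frac{\d}{\d t}u_k(\mu_t)|$ is at most a constant times
$\|Du_k(\mu_t)\|_{\mu_t}$. For $\alpha<1$ and $\mathsf u\in\R$, the Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{eq:trace}
 \int_0^{t_0}\Xi(\mu_t)\,t^\alpha\d t<\infty,\quad u(\mu_t)=\mathsf u\text{ for a.e.~}t
 \quad\Longrightarrow\quad u_k(\mu_0)\to\mathsf u .
\end{equation}

Let $N_d$ bound the number of circuits, modulo $\Z^d$, whose indices lie in a given set
of $d+2$ elements. Choose $\vv_0>0$ such that every convex set of diameter at most
$\sqrt d$ and inradius at most $\vv_0$ has volume less than $(d\beta N_d)^{-1}$. Call a
finite tuple $z$ \emph{fine} if its sites meet every open ball of radius $\vv_0$. Then
\begin{equation}\label{eq:fine}
 d\beta N_d|S|<1\qquad\text{for every cell }S\text{ of }\psi_{z,\chi},\ \chi\in\Omega_z.
\end{equation}

In Steps (1) and (2) we fix a fine, generic $z$ for which $\Xi$ is $\DF_z$-integrable.
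By \eqref{eq:post}, almost every fine $z$ has these properties. The finitely many
hyperplanes $\{\Delta_C=0\}$ with $\bar a\neq0$ cut $\Omega_z$ into open convex
\emph{chambers}. By Lemma \ref{lem:generic} (i), $\psi_{z,\chi}$ is stable on each
chamber. By Remark \ref{rem:stable}, its cells do not change there.

(1) We show that, for a chamber $\CC$, $u$ equals a constant $\mathsf u(z,\CC)$ almost
everywhere for the measure \eqref{eq:density} restricted to $\chi\in\CC$.

For fixed $\eta$, the admissible $(\chi,\theta)$ with all $\theta_S>0$ form an open
set. It is connected, because $\CC$ is convex and decreasing $\theta$ preserves
admissibility. For a.e.~$\eta$ the function $\Xi$ is locally integrable on this set. So
$u_k\to u$ and $\nabla_{\chi,\theta}u_k\to0$ in $L^2_{\rm loc}$, and $u$ is a.e.~equal
to a constant $\mathsf u(\eta)$ there.

Fix a cell $S$, and let $t=\theta_S$ decrease to $0$ while the other coordinates stay
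fixed. The weight in \eqref{eq:density} has exponent $\alpha=d\beta|S|-1<1$. By Fubini's
theorem and \eqref{eq:trace}, $u_k\to\mathsf u(\eta)$ at almost every admissible point
with $\theta_S=0$. At such a point neither the measure $\mu$ nor admissibility depends
on $\eta_S$. So $\mathsf u(\eta)$ is a.e.~independent of $\eta_S$. This holds for each
$S$, and hence $\mathsf u(\eta)$ is a.e.~constant.

(2) We show that $\mathsf u(z,\CC)$ does not depend on $\CC$. As $\Omega_z$ is convex,
it suffices to consider chambers $\CC_\pm$, with tilings $\TT_\pm$, which are adjacent
along a relatively open piece $\Sigma\subset\Omega_z$ of one hyperplane. We may assume
that $\Sigma$ meets no other hyperplane.

For $\chi_0\in\Sigma$, continuity shows that each cell of $\psi_{z,\chi_0}$ is a union
of cells of $\TT_+$, and also of $\TT_-$. After shrinking $\Sigma$, the tiling $\TT_0$
of $\psi_{z,\chi_0}$ does not depend on $\chi_0$. Let $M$ be the union of those cells of
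$\TT_0$ whose vertices contain a circuit with $\bar a\neq0$. The other cells contain
only pure circuits, so they belong to both $\TT_+$ and $\TT_-$, as in Remark
\ref{rem:stable}.

All circuits occurring in the definition of $M$ have the same hyperplane. By Lemma
\ref{lem:generic} (ii) they involve the same indices, and each lies in only one cell.
So $M$ consists of at most $N_d$ cells modulo $\Z^d$. By \eqref{eq:fine}, its volume in
$\T$ satisfies $\alpha:=d\beta|M|<1$.

Take $\chi_0\in\Sigma$ and $(\theta_S,\eta_S)$ for the cells $S\not\subset M$. Define
$\psi_0$ as in \eqref{eq:param}, with $g=0$ on $M$. We consider those data for which
\eqref{eq:frame} holds for $\TT_0$. They form a set of positive measure. Let $e$ be the
normal of $\Sigma$ pointing into $\CC_+$. Define $\psi_t$ by \eqref{eq:param} with
\[
 \chi=\chi_0+te,\qquad\theta_S=t\vartheta_S\quad\text{for }S\in\TT_+,\ S\subset M,
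\]
and with fixed $\vartheta_S,\eta_S$ for these cells. This path is affine in $t$ and
starts at $\psi_0$.

If two cells $S\ne S'$ of $\TT_+$ lie in the same cell of $\TT_0$, then $|b_S-b_{S'}|$
is a fixed positive multiple of $t$. So \eqref{eq:frame} holds for them when the
$\vartheta_S$ are small enough, depending on the $\eta_S$. For all other pairs
\eqref{eq:frame} holds at $t=0$. Hence the path is admissible for small $t>0$.

Near $\Sigma$ the Jacobian $J$ is locally bounded away from zero. In the new variables,
the remaining part of \eqref{eq:density} depends on $t$ only through the factor
$t^\alpha\d t$. By Fubini's theorem and \eqref{eq:trace},
$u_k(\mu_{\psi_0})\to\mathsf u(z,\CC_+)$ for almost all of the data defining $\psi_0$.
The same holds for $\CC_-$. So the two constants agree.

(3) We now have a measurable function $\mathsf u(z)$ of fine tuples, symmetric in
$z_1,\dots,z_n$. By \eqref{eq:post}, for $\PB$-a.e.~$\mu$,
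\begin{equation}\label{eq:uz}
 u(\mu)=\mathsf u(z)\quad\text{for every frame $\psi_{z,\chi}$ of $\mu$ with fine
 vertex tuple $z$.}
\end{equation}
By Theorem \ref{thm:frames}, such frames exist almost surely.

Let $z$ be generic and fine, and let $\chi$ lie in a chamber. Almost every $x$ is
interior to a cell $S$ of $\psi_{z,\chi}$. Add to $\psi_{z,\chi}$ a shallow cone
function on $S$ with apex $x$, extended periodically. By Lemma \ref{lem:glue} the
result is $\psi_{(z,x),\chi'}$ with $\chi'\in\Omega_{(z,x)}$, and it has
$\psi_{z,\chi}$ as a frame. As $\chi$ and the depth of the cone vary, $\chi'$ ranges
over an open set, which meets a chamber.

For such $\chi'$ and small $\theta$, the potential \eqref{eq:param} built on
$\psi_{(z,x),\chi'}$ has both of these polyhedral functions as frames. By Proposition
\ref{prp:coord} this event has positive $\DF_{(z,x)}$-probability. So \eqref{eq:uz} and
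\eqref{eq:post} give $\mathsf u(z,x)=\mathsf u(z)$ for a.e.~$(z,x)$ with $z$ fine. By
iteration and symmetry,
\[
 \mathsf u(z)=\mathsf u(z,z')=\mathsf u(z')
\]
for almost all fine $z$ and $z'$, of any lengths. Hence $\mathsf u$ is constant, and by
\eqref{eq:uz} so is $u$.
\end{proof}

\begin{rem}
Let $(R_t)$ be the Wasserstein diffusion, with generator $\mathsf A$, and let $W$ be a
cylinder function. The form $\int\Gamma(u,v)\,\e^{-W}\d\PB$ is comparable to $\EE$. So
it is a regular, strongly local Dirichlet form, and its diffusion is ergodic by Theorem
\ref{thm:erg}. By the product rule, its generator acts on the domain of $\mathsf A$ as
$\mathsf Au-\Gamma(W,u)$, cf.~\cite[Lem.~2.1]{RRWW}. By Theorem \ref{thm:square}, the
process solves
\[
 \d\mu_t=-\Pi_{\mu_t}DW(\mu_t)\,\d t+\d R_t
\]
in the martingale sense of \cite{RRWW}. Thus, for the entropic measure in dimension
$d\ge2$, the stochastic gradient flow is driven by the projected gradient.
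\end{rem}

\begin{thebibliography}{99}\small
\bibitem{AM} G.~Alberti, A.~Marchese, On the differentiability of Lipschitz functions
with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016).
\bibitem{AR} S.~Albeverio, M.~R\"ockner, Classical Dirichlet forms on topological
vector spaces: closability and a Cameron--Martin formula, \emph{J. Funct. Anal.} 88
(1990).
\bibitem{BH} N.~Bouleau, F.~Hirsch, \emph{Dirichlet Forms and Analysis on Wiener
Space}, de Gruyter, 1991.
\bibitem{D22} L.~Dello Schiavo, The Dirichlet--Ferguson diffusion on the space of
probability measures over a closed Riemannian manifold, \emph{Ann. Probab.} 50 (2022).
\bibitem{D24} L.~Dello Schiavo, Massive particle systems, Wasserstein Brownian motions,
and the Dean--Kawasaki equation, arXiv:2411.14936.
\bibitem{DS} M.~D\"oring, W.~Stannat, The logarithmic Sobolev inequality for the
Wasserstein diffusion, \emph{Probab. Theory Related Fields} 145 (2009).
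\bibitem{Fe} T.~S.~Ferguson, A Bayesian analysis of some nonparametric problems,
\emph{Ann. Statist.} 1 (1973).
\bibitem{Fi} A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications},
EMS, 2017.
\bibitem{FSS} M.~Fornasier, G.~Savar\'e, G.~E.~Sodini, Density of subalgebras of
Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev
spaces, \emph{J. Funct. Anal.} 285 (2023), 110153.
\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants,
Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{GLSY} X.~Gu, F.~Luo, J.~Sun, S.-T.~Yau, Variational principles for Minkowski
type problems, discrete optimal transport, and discrete Monge--Amp\`ere equations,
\emph{Asian J. Math.} 20 (2016).
\bibitem{JKO} R.~Jordan, D.~Kinderlehrer, F.~Otto, The variational formulation of the
Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).
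\bibitem{KLR} V.~Konarovskyi, T.~Lehmann, M.-K.~von Renesse, Dean--Kawasaki dynamics:
ill-posedness vs.~triviality, \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{MR} C.~Mooney, A.~Rakshit, Singular structures in solutions to the
Monge--Amp\`ere equation with point masses, \emph{Math. Eng.} 5 (2023).
\bibitem{Otto} F.~Otto, The geometry of dissipative evolution equations: the porous
medium equation, \emph{Comm. Partial Differential Equations} 26 (2001).
\bibitem{RRWW} P.~Ren, M.~R\"ockner, F.-Y.~Wang, S.~Wittmann, Stochastic intrinsic
gradient flows on the Wasserstein space, arXiv preprint, 2025.
\bibitem{RW} P.~Ren, F.-Y.~Wang, Ornstein--Uhlenbeck type processes on Wasserstein
spaces, \emph{Stochastic Process. Appl.} 172 (2024).
\bibitem{RS} M.-K.~von Renesse, K.-T.~Sturm, Entropic measure and Wasserstein
diffusion, \emph{Ann. Probab.} 37 (2009), 1114--1191.
\bibitem{Se} J.~Sethuraman, A constructive definition of Dirichlet priors,
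\emph{Statist. Sinica} 4 (1994).
\bibitem{St11} K.-T.~Sturm, Entropic measure on multidimensional spaces,
arXiv:0901.1815.
\bibitem{St24} K.-T.~Sturm, Wasserstein diffusion on multidimensional spaces,
arXiv:2401.12721.
\end{thebibliography}
\end{document}
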